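# Hard-core and Ising Glauber dynamics up to the self-avoiding-walk threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efthymiou proved that Glauber dynamics for the hard-core model mixes in $O(n\log n)$ steps when the adjacency spectral radius $\rho$ is bounded and $\lambda\le(1-\varepsilon)\lambda_c(\rho)$. We raise the threshold to $\lambda_c(\rho-1)$, which is sharp for integer $\rho\ge3$, and prove optimal relaxation time below it on every graph, with no bound on $\rho$ or on the degrees. We also prove polynomial mixing, again for arbitrary degrees, below $\lambda_c(d)$, where $d$ is the non-backtracking spectral radius or the connective constant. Analogous results are proved for the Ising model.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices and maximum degree $\Delta$. Let $\rho$ be the spectral radius of its adjacency matrix. Let $\nu$ be the spectral radius of its non-backtracking matrix $\mathsf H$, the $0/1$ matrix on directed edges with $\mathsf H(uv,vw)=1$ for $w\ne u$.

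The *hard-core model* with fugacity $\lambda>0$ gives an independent set $I$ probability $\mu(I)\propto\lambda^{|I|}$. For real $d>1$ put
$$\lambda_c(d)=\frac{d^d}{(d-1)^{d+1}}>\frac ed .$$
The *Ising model* is $\mu(\sigma)\propto\exp(\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_vh_v\sigma_v)$ on $\{\pm1\}^V$. For it we write
$$\tau=\max_{uv\in E}\tanh|J_{uv}|,\qquad \Gamma=\max_v\Big(|h_v|+\sum_{u\sim v}|J_{uv}|\Big).$$
Glauber dynamics resamples a uniformly random vertex at each step. Its mixing time (to total variation distance $1/4$) is $t_{\rm mix}$, and its inverse spectral gap is $t_{\rm rel}$.

### Previous results

**Spectral radius.** For bounded $\rho$, Efthymiou [E1] proved $t_{\rm mix}=O(n\log n)$ for the hard-core model with $\lambda\le(1-\varepsilon)\lambda_c(\rho)$ and for the zero-field Ising model with $\rho\tau\le1-\varepsilon$. He conjectured that these ranges cannot be improved in terms of $\rho$. For unbounded $\rho$ his bounds are $n^{O(\sqrt{\Delta/\rho})}$ and $n^{O(1/\varepsilon)}$ respectively. For the Ising model with bounded degrees and $\nu\tau\le1-\varepsilon$ he obtained a bound which, as he notes, is not guaranteed to be polynomial.

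**Local walk counts.** In [E2] he proved $O(n\log n)$ mixing for $\lambda\le(1-\varepsilon)\lambda_c(d)$, and for $d\tau\le1-\varepsilon$, under either of two hypotheses. One is that at most $d^k$ self-avoiding walks of a fixed length $k$ start at each vertex. The other is $\|\mathsf H_k^N\|\le d^N$ for fixed $k,N$, where $\mathsf H_k$ is the $k$-non-backtracking matrix. Both results require bounded degrees.

**Unbounded degrees.** Optimal mixing for the hard-core model is known below $\lambda_c(\Delta-1)$ [CE, CFYZ2], following [ALO], and below $1/\rho$ [H]. Chen, Chen, Chen, Yin and Zhang [CCCYZ] proved $t_{\rm rel}=O(n)$ below $1/(|\lambda_{\min}|-1)$, where $\lambda_{\min}$ is the least adjacency eigenvalue; see also [G+]. In terms of $\rho$ this gives $1/(\rho-1)$, which is smaller than $\lambda_c(\rho-1)$ by a factor exceeding $e$. Guo and Zhang [GZ] reach a small constant fugacity on planar graphs.

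**Connective constant.** A family of graphs has *connective constant at most $d$* if there are constants $c_1,c_2$ such that, for all $\ell\ge c_1\log n$, at most $c_2d^\ell$ self-avoiding walks of length at most $\ell$ start at any vertex. Sinclair, Srivastava, Štefankovič and Yin [SSSY] gave a deterministic approximation scheme for such families when $\lambda<\lambda_c(d)$. To my knowledge, polynomial mixing of Glauber dynamics in this range was known only under extra hypotheses, such as those of [E2], or for special families, such as lattices and $G(n,d/n)$ [BGGS, EF].

### New results

Let $W_\ell(u,v)$ be the number of self-avoiding walks with $\ell$ edges from $u$ to $v$. With $\|\cdot\|$ the Euclidean operator norm, define
$$M_d(G)=\max_{\ell\ge0}\,d^{-\ell}\|W_\ell\|\ \ge1 .$$
This quantity does not increase on passing to a subgraph. Throughout, $\varepsilon\in(0,1)$, and $C$ is a constant that depends **only on $\varepsilon$** and may change from line to line.

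**Theorem A (hard-core model).** Let $G$ be any graph, $d\ge1+\varepsilon$, $M=M_d(G)$ and $\lambda\le(1-\varepsilon)\lambda_c(d)$. Then:

- (a) $t_{\rm mix}\le(Mn)^C$;
- (b) $t_{\rm rel}\le e^{CM}n$ and $t_{\rm mix}\le e^{CM}n^2\log n$;
- (c) $t_{\rm mix}\le C'n\log n$, where $C'$ depends only on $\varepsilon$ and on upper bounds for $M$ and $\Delta/d$.

**Theorem B (Ising model).** Let $G$ be any graph, $d\ge1$, $M=M_d(G)$ and $d\tau\le1-\varepsilon$. Then:

- (a) $t_{\rm mix}\le(Mn)^{C(1+\Gamma)^2}$;
- (b) $t_{\rm mix}\le e^{CM^2}n\log(n(1+\Gamma))$.

**Proposition 1.** Let $d>1$.

- (i) If $\rho\le d+1$, then $M_d\le4$.
- (ii) If $\nu\le d$, then $M_d\le nd/(d-1)$.
- (iii) On a family with connective constant at most $d$, we have $M_d\le n^{O(1)}$.

The next two corollaries follow at once. In both, $d\ge1+\varepsilon$, and we assume $\lambda\le(1-\varepsilon)\lambda_c(d)$ or $d\tau\le1-\varepsilon$ according to the model.

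**Corollary 2 (adjacency spectral radius).** Suppose $\rho\le d+1$, with no assumption on the degrees.

- The hard-core model has $t_{\rm rel}\le Cn$ and $t_{\rm mix}\le Cn^2\log n$.
- It has $t_{\rm mix}=O(n\log n)$ if $\Delta/\rho$ is bounded. This includes all bounded $\rho$, since $\Delta\le\rho^2$.
- The zero-field Ising model has $t_{\rm mix}\le Cn\log n$.

**Corollary 3 (non-backtracking radius and connective constant).**

- If $\nu\le d$, the hard-core model has $t_{\rm mix}\le n^C$, for arbitrary degrees.
- On any family with connective constant at most $d$, it has $t_{\rm mix}\le n^{O(1)}$, for arbitrary degrees.
- Under either hypothesis, the Ising model has $t_{\rm mix}\le n^{O(1)}$ when $\Gamma$ is bounded. This includes zero field and bounded degrees.

Corollary 2 strengthens both adjacency theorems of [E1] and disproves the conjecture made there. Corollary 3 supplies the missing polynomial bound in the non-backtracking theorem of [E1]. It also shows that Glauber dynamics matches the hard-core range of [SSSY].

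The theorems of [E2] quoted above are cases in which $M_d$ and $\Delta$ are both bounded. Indeed, cutting a walk into blocks gives $M_d\le\Delta^k$ under the first hypothesis and $M_d\le\Delta^{k+N}$ under the second. For bounded degrees, the threshold $\lambda_c(\rho-1)$ could also be extracted from [E2] using our proof of Proposition 1(i). The uniformity in the degrees and Corollary 3 go beyond [E2]. For example, attaching trees to a graph leaves $\nu$ unchanged, but can make $\rho$, $|\lambda_{\min}|$ and all fixed-length walk counts arbitrarily large.

**Sharpness.** For integer $d\ge2$, graphs of maximum degree $d+1$ satisfy the graph hypotheses of both corollaries. On these graphs, sampling is hard unless $\mathrm{NP}=\mathrm{RP}$ when $\lambda>\lambda_c(d)$, and for the zero-field antiferromagnetic Ising model when $d\tau>1$ [S, SS, GSV]. Thus the thresholds are optimal at every integer $d\ge 2$.

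The order $n$ of the hard-core relaxation time is optimal, as the indicator of one vertex shows. Corollary 3 cannot be improved to $O(n\log n)$: trees have $\nu=0$, and both models can have relaxation time $n^{1+\Omega(1)}$ on trees [BKMP, RSVVY]. I do not prove $O(n\log n)$ mixing for the hard-core model when $\Delta/\rho$ is unbounded.

### Methods

There are two main new ingredients.

1. A stopping-time lemma (Section 3) turns correlation decay at depth $O(\log n)$ into a conductance bound. It does not use spectral independence, which can fail in the setting of Corollary 3.
2. The covariance matrix is tested against a vector containing a small negative power of the true marginals (Section 5). This removes the factor $\sqrt{\Delta/\rho}$ from the spectral independence bound of [E1].

The tree recursion is that of Weitz [W], as used for influences in [CLV]. Lemma 5 is a form of the contraction inequality of [SSSY], and the use of Perron weights follows [E1]. Section 6 uses the field localization of [CFYZ1, CE, CCYZ, CCCYZ]. Theorem B(b) is a short application of a theorem of Chen and Eldan.

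We use the following standard facts [LP]. Glauber dynamics is reversible with nonnegative spectrum. It satisfies $t_{\rm mix}\le\lceil t_{\rm rel}\log(4/\mu_{\min})\rceil$, and $t_{\rm rel}\le2/\Phi^2$, where $\Phi$ is its conductance.

## 2. Proof of Proposition 1

**(i)** We may assume that $G$ is connected. Let $\varphi>0$ be its Perron vector, put $R=d+1$, and set $\mathsf p(u,v)=\varphi_v/(R\varphi_u)$ for adjacent $u,v$. Then $\sum_{v\sim u}\mathsf p(u,v)\le1$ and $\mathsf p(u,v)\mathsf p(v,u)=R^{-2}$. By AM–GM,
$$(1-\mathsf p(u,v))(1-\mathsf p(v,u))\le(1-1/R)^2.\tag{1}$$
For a self-avoiding walk $\gamma=(v_0,\dots,v_\ell)$ with $\ell\ge2$, put
$$Q(\gamma)=\mathsf p(v_0,v_1)\prod_{j=1}^{\ell-1}\frac{\mathsf p(v_j,v_{j+1})}{1-\mathsf p(v_j,v_{j-1})}.$$
The denominators are positive, and the sum of $Q(\gamma)$ over walks of length $\ell$ from a fixed vertex is at most $1$. Let $\bar\gamma$ be the reversed walk. Applying (1) to the $\ell-2$ interior edges gives
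$$Q(\gamma)Q(\bar\gamma)\ge R^{-2\ell}(1-1/R)^{-2(\ell-2)}=(R^2d^{\ell-2})^{-2}.$$
For nonnegative vectors $x,y$, Cauchy–Schwarz now yields
$$x^{\mathsf T}W_\ell y\le R^2d^{\ell-2}\sum_\gamma\sqrt{Q(\gamma)}\,x_{v_0}\sqrt{Q(\bar\gamma)}\,y_{v_\ell}\le4d^\ell\|x\|\|y\|.$$
The cases $\ell=0,1$ are immediate.

**(ii)** Let $a_\ell$ be the largest number of non-backtracking walks of length $\ell$ from one vertex to another (possibly the same), so $a_0=1$. Fix $\ell\ge1$, and let $\mathcal W$ be the set of such walks for a maximizing pair. At most $a_{\ell-1}$ members of $\mathcal W$ have a prescribed first edge, and at most $a_{\ell-1}$ have a prescribed last edge.

Concatenate $k$ walks, alternately members of $\mathcal W$ and reversals of members. At each stage at least $a_\ell-a_{\ell-1}$ choices avoid backtracking. Hence
$$(a_\ell-a_{\ell-1})_+^{\,k}\le\mathbf 1^{\mathsf T}\mathsf H^{k\ell-1}\mathbf 1 .$$
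Letting $k\to\infty$ gives $a_\ell-a_{\ell-1}\le\nu^\ell\le d^\ell$. Therefore $\|W_\ell\|\le na_\ell\le nd^{\ell+1}/(d-1)$.

**(iii)** The matrix $W_\ell$ is symmetric, so its norm is at most its largest row sum. For $\ell\ge1$ this is at most $c_2d^{\ell+\lceil c_1\log n\rceil}$. ∎

## 3. A stopping-time lemma

Let $\mu$ be a probability measure on $\{0,1\}^V$ with support $\Omega$ and coordinates $X_v$. A *face* is a nonempty subset of $\Omega$ obtained by fixing some coordinates. Give each pair $\{x,y\}\subseteq\Omega$ at Hamming distance one a weight $\omega(x,y)\ge0$.

Fix $S\subseteq\Omega$. For a face $F$, put $s(F)=\mu(S\mid F)$, and let $\partial(F)$ be the total weight of the pairs inside $F$ with exactly one element in $S$. The function $\partial$ is monotone, and it is superadditive on disjoint faces.

**Lemma 4.** Let $b\in(0,1]$ and $K>0$. Suppose that for every face $F$ and vertex $v$:

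- (H1) for each face $F'$ obtained from $F$ by fixing $X_v$, there are faces $F=F_0\supseteq\dots\supseteq F_k=F'$ with $\mu(F_{j+1})\ge b\,\mu(F_j)$ for all $j$;
- (H2) $\displaystyle\big|\mathrm{Cov}_{\mu(\cdot|F)}(\mathbf 1_S,X_v)\big|\le K\frac{\partial(F)}{\mu(F)}+\frac b{8n}$.

If $\mu(S)\le1/2$, then $\mu(S)\le8Kn^2b^{-1}\,\partial(\Omega)$.

The additive error in (H2) disappears from the conclusion, even when $\mu(S)$ is exponentially small. The first step of the proof is an additive martingale decomposition, in the spirit of [CFJMYZ]. The second is a Calderón–Zygmund stopping argument.

*Proof.* Order the vertices. Sample from $\mu(\cdot\mid F)$ and reveal the coordinates one at a time. Consider the martingale of conditional probabilities of $S$. If the current face is $F^*$ and the next vertex is $v$, the expected absolute increment is $2|\mathrm{Cov}_{\mu(\cdot|F^*)}(\mathbf 1_S,X_v)|$. The expected absolute total change is $2s(F)(1-s(F))$.

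At each time the possible faces $F^*$ partition $F$. So the triangle inequality, (H2) and superadditivity give
$$s(F)(1-s(F))\le nK\frac{\partial(F)}{\mu(F)}+\frac b8 .$$
In particular, for every face $F$,
$$b/2\le s(F)\le1/2\quad\Longrightarrow\quad\mu(F)\le8Knb^{-1}\,\partial(F).\tag{2}$$

Let $\mathcal P_t$ be the partition of $\Omega$ by the first $t$ coordinates. Call $(F,F')$ a *crossing at time $t$* if $F\in\mathcal P_t$, $F'\in\mathcal P_{t+1}$, $F'\subseteq F$ and $s(F)\le1/2<s(F')$. Every $x\in S$ lies in $F'$ for some crossing, because $s(\Omega)\le1/2$ and $s(\{x\})=1$.

For a crossing, take the chain given by (H1) and choose $j$ with $s(F_j)\le1/2<s(F_{j+1})$. Then $s(F_j)\ge b\,s(F_{j+1})\ge b/2$. By (2),
$$\mu(F')\le\mu(F_j)\le8Knb^{-1}\partial(F_j)\le8Knb^{-1}\partial(F).$$
Each $F\in\mathcal P_t$ occurs in at most one crossing at time $t$, and $\sum_{F\in\mathcal P_t}\partial(F)\le\partial(\Omega)$. Summing over $0\le t<n$ proves the lemma. ∎

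## 4. The hard-core recursion and Theorem A(a)

In Sections 4–6 we assume the hypotheses of Theorem A. Put
$$c=\varepsilon^2/8,\qquad D=e^cd,\qquad\lambda_*=\lambda_c(D),\qquad\Lambda=D\lambda_*=\Big(\frac D{D-1}\Big)^{D+1}.$$
Then $e<\Lambda\le e^{3/\varepsilon}$. For $z\ge1+\varepsilon$,
$$z\,(\log\lambda_c)'(z)=z\Big(\log\frac z{z-1}-\frac2{z-1}\Big)\ge-\frac4\varepsilon .$$
Consequently
$$\lambda_*\ge e^{-\varepsilon/2}\lambda_c(d)\ge e^{\varepsilon/2}\lambda.\tag{3}$$

If $\lambda\Delta\le1/2$, path coupling gives $t_{\rm mix}=O(n\log n)$ with an absolute constant. **When bounding $t_{\rm mix}$ we therefore assume $\lambda\Delta>1/2$.** In that case $1/(2n)<\lambda\le\Lambda$, and $\log(1/\mu_{\min})\le Cn\log n$.

### The tree

For now allow arbitrary vertex fugacities $\lambda_v\in(0,\lambda_*]$. For $U\subseteq V$, let $Z_U$ and $\mu_U$ be the partition function and the hard-core measure of $G[U]$. We regard $\mu_U$ as a measure on the independent sets of $G$. Write $N[v]$ for the closed neighbourhood of $v$, and $X_v$ for the indicator that $v$ is occupied.

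A *node* is a pair $(U,v)$ with $v\in U$. Its marginal is
$$p(U,v)=\mu_U[X_v]=\frac{\lambda_vZ_{U\setminus N[v]}}{Z_U}=1-\frac{Z_{U-v}}{Z_U}.$$
Let $w_1,\dots,w_k$ be the neighbours of $v$ in $U$, in a fixed order, and put $U^i=U\setminus\{v,w_1,\dots,w_{i-1}\}$. The *children* of $(U,v)$ are the nodes $(U^i,w_i)$. Write $p=p(U,v)$ and $p^{(i)}=p(U^i,w_i)$. Telescoping gives
$$\prod_{j\ge i}(1-p^{(j)})=\frac{Z_{U\setminus N[v]}}{Z_{U^i}},\qquad\frac p{1-p}=\lambda_v\prod_i(1-p^{(i)}).\tag{4}$$

A *branch* of length $|\gamma|=\ell$ is a sequence of nodes $\gamma=((U_0,v_0),\dots,(U_\ell,v_\ell))$, each a child of the previous one. Given its first node, it is determined by $(v_0,\dots,v_\ell)$, which is a self-avoiding walk. Along a branch write $p_j=p(U_j,v_j)$ and $r_j=Dp_j\le\Lambda$. Since $U_{j+1}\supseteq U_j\setminus N[v_j]$,
$$Z_{U_j}/Z_{U_{j+1}}\le\lambda_*/p_j.\tag{5}$$

**Lemma 5.** Let $a=\big((D-1)\log\frac D{D-1}\big)^{-1}>1$. Summing over the branches from any fixed node,
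$$\sum_{|\gamma|=\ell}(r_0r_1\cdots r_\ell)^{2a}\le(\Lambda r_0)^aD^\ell .$$

*Proof.* Let $y(x)=-\log(1-x)$ and $y_0=y(1/D)$. The logarithmic derivative of $x^a/y(x)$ on $(0,1)$ is
$$\frac1x\Big(a-\frac{e^{y}-1}{y}\Big).$$
The bracket decreases in $x$ and vanishes at $x=1/D$. Thus $(Dx)^a\le y(x)/y_0$.

Next let $t(x)=\log(\lambda_*(1-x)/x)$, so $t(1/D)=Dy_0$. The derivative of $x^at(x)$ is $x^{a-1}\big(at(x)-\frac1{1-x}\big)$. Again the bracket decreases and vanishes at $1/D$. Thus $(Dx)^at(x)\le Dy_0$.

By (4), $\sum_iy(p^{(i)})\le t(p)$ at every node. Combining these three inequalities,
$$(Dp)^a\sum_i(Dp^{(i)})^a\le D.$$
The lemma follows by induction on $\ell$. The case $\ell=0$ is $r_0\le\Lambda$. For $\ell\ge1$ the sum is at most $r_0^{2a}\sum_i(\Lambda Dp^{(i)})^aD^{\ell-1}\le(\Lambda r_0)^aD^\ell$. ∎

### The recursion for an arbitrary function

For a function $f$ on independent sets, define
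$$\nabla_vf(I)=f(I)-f(I\setminus\{v\}),\qquad\delta(U,v)=\mu_U[f]-\mu_{U-v}[f].$$
Since $\mu_{U-v}$ is $\mu_U$ conditioned on $X_v=0$,
$$\mathrm{Cov}_{\mu_U}(f,X_v)=(1-p)\,\delta(U,v).\tag{6}$$
Also $\mu_U[f-\nabla_vf]=(1-p)\mu_{U-v}[f]+p\,\mu_{U\setminus N[v]}[f]$. Deleting the neighbours of $v$ one at a time, we get
$$\delta(U,v)=\mu_U[\nabla_vf]-p\sum_i\delta(U^i,w_i).$$
Iterating $L$ times, with sums over branches from $(U,v)$,
$$|\delta(U,v)|\le\sum_{\ell<L}\sum_{|\gamma|=\ell}p_0\cdots p_{\ell-1}\,\mu_{U_\ell}|\nabla_{v_\ell}f|+\sum_{|\gamma|=L}p_0\cdots p_{L-1}\,|\delta(U_L,v_L)|.\tag{7}$$

**Lemma 6.** If $0\le f\le1$ and $nMe^{-cL}\le1$, then
$$|\delta(U,v)|\le M\Lambda^L\sum_{w\in U}\mu_U|\nabla_wf|+\Lambda\,(nMe^{-cL})^{1/2}.$$

*Proof.* Pointwise, $\mu_{U_\ell}\le(Z_U/Z_{U_\ell})\,\mu_U$. So (5) gives
$$p_0\cdots p_{\ell-1}\,\mu_{U_\ell}\le\lambda_*^\ell\,\mu_U,$$
whatever the degrees along the branch. At most $W_\ell(v,w)\le Md^\ell$ branches of length $\ell$ end at a given vertex $w$. Since $\sum_{\ell<L}(\lambda_*d)^\ell\le\Lambda^L$, this bounds the first term of (7).

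For the second term, note that $|\delta(U_L,v_L)|\le p_L$ and that there are at most $nMd^L$ branches of length $L$. By Hölder's inequality and Lemma 5,
$$\sum_{|\gamma|=L}p_0\cdots p_L\le D^{-L-1}(\Lambda^{2a}D^L)^{\frac1{2a}}(nMd^L)^{1-\frac1{2a}}=\lambda_*(nMe^{-cL})^{1-\frac1{2a}}.$$
Finally $a>1$ and $\lambda_*\le\Lambda$. ∎

### Proof of Theorem A(a)

Take all fugacities equal to $\lambda$, and let $\mu(S)\le1/2$. We apply Lemma 4 with $\omega(I,I\setminus\{v\})=\mu(I)$ for $v\in I$, and with
$$b=\frac{\min(1,\lambda)}{1+\lambda}\ge\frac1{Cn}.$$
Every face has the form $F=\{T\cup I:I\subseteq U\text{ independent}\}$, where $T$ is independent and $U\cap N[T]=\emptyset$. Under $\mu(\cdot\mid F)$ the set $I$ has law $\mu_U$. Both hypotheses of Lemma 4 are trivial for $v\notin U$, so let $v\in U$.

*Hypothesis (H1).* Fixing a vertex of $U$ to be vacant retains at least a fraction $1/(1+\lambda)$ of the mass. To fix $v$ to be occupied, first fix its neighbours in $U$ to be vacant, one at a time. Occupying $v$ then retains a fraction $\lambda/(1+\lambda)$.

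*Hypothesis (H2).* Take $f(I)=\mathbf 1_S(T\cup I)$. Then $\sum_w\mu_U|\nabla_wf|=\partial(F)/\mu(F)$. Choose
$$L=\big\lceil c^{-1}\log\big(nM(8n\Lambda/b)^2\big)\big\rceil\le C\log(Mn).$$
By (6) and Lemma 6, (H2) holds with $K=M\Lambda^L\le(Mn)^C$.

The stationary flow of Glauber dynamics out of $S$ is $\partial(\Omega)/((1+\lambda)n)$. Lemma 4 therefore gives
$$\Phi\ge\frac b{8(1+\lambda)Kn^3}\ge(Mn)^{-C}.$$
The standard bounds from Section 1 complete the proof. ∎

## 5. A covariance bound independent of the degrees

**Theorem 7.** Consider the hard-core model on any induced subgraph of $G$, with fugacities in $(0,\lambda_*]$. Let $m$ be its vector of marginals and $\Sigma$ the covariance matrix of $(X_v)$. Then
$$\Sigma\preceq CM\,\mathrm{diag}(m).\tag{8}$$
If all fugacities equal $\theta\lambda$ with $0<\theta\le1$, then also
$$\Sigma\preceq(1+CM\theta)\,\mathrm{diag}(m).\tag{9}$$

*Proof.* By monotonicity of $M_d$ we may work on $G$ itself. Apply (6) and (7) at the node $(V,u)$, with $f=X_v$ and $L=n$. There are no branches of length $n$, and $\nabla_wX_v=X_v\mathbf 1_{w=v}$. Hence
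$$\frac{|\Sigma(u,v)|}{m_u}\le\sum_{\ell\ge0}\ \sum_{|\gamma|=\ell,\ v_\ell=v}p_1\cdots p_\ell.\tag{10}$$
We must bound the spectral radius of $\mathrm{diag}(m)^{-1}\Sigma$. For any positive vector $x$, it is at most $\max_u\sum_{\ell\ge0}S_\ell(u)$, where
$$S_\ell(u)=\sum_{|\gamma|=\ell}p_1\cdots p_\ell\,\frac{x_{v_\ell}}{x_u},\qquad S_0(u)=1,$$
and the branches start at $(V,u)$.

*The test vector.* The symmetric nonnegative matrix $\sum_\ell(e^{c/2}d)^{-\ell}W_\ell$ has norm at most $M_1=M/(1-e^{-c/2})$. Taking its Perron vector on each component gives $g>0$ with
$$W_\ell g\le M_1D^\ell e^{-c\ell/2}g\qquad\text{for all }\ell.\tag{11}$$
Put
$$\alpha=\frac c{8\log\Lambda},\qquad\kappa=\frac{1-\alpha}{2a}\in(0,\tfrac12),\qquad x_v=m_v^{-\alpha}g_v^{1-\kappa}.$$

*Comparing marginals.* Let $p^{(1)},\dots,p^{(k)}$ be the marginals at the children of $(V,u)$. Put $\pi_i=\prod_{j\ge i}(1-p^{(j)})$, with $\pi_{k+1}=1$. Since $1-(1-p)^\alpha\ge\alpha p$, we have $\pi_{i+1}^\alpha-\pi_i^\alpha\ge\alpha p^{(i)}\pi_i^\alpha$. Summing over $i$,
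$$\sum_ip^{(i)}\pi_i^\alpha\le1/\alpha.\tag{12}$$
This estimate removes the dependence on the degree of $u$.

Consider a branch of length $\ell\ge1$ that passes through child $i=i(\gamma)$ and ends at $v=v_\ell$. By (4), $Z_{V\setminus N[u]}=\pi_iZ_{U_1}$. Also $\lambda_vZ_{V\setminus N[v]}\ge\lambda_vZ_{U_\ell\setminus N[v]}=p_\ell Z_{U_\ell}$. Using (5),
$$\frac{m_u}{m_v}=\frac{\lambda_uZ_{V\setminus N[u]}}{\lambda_vZ_{V\setminus N[v]}}\le\pi_i\,\frac{\lambda_*}{p_\ell}\,\frac{Z_{U_1}}{Z_{U_\ell}}\le\pi_i\prod_{j=1}^\ell\frac\Lambda{r_j}.\tag{13}$$

*Summing over branches.* By (13), Hölder's inequality and $\pi_i\le1$,
$$\begin{aligned}
S_\ell(u)&\le\frac{\Lambda^{\alpha\ell}}{D^\ell}\sum_{|\gamma|=\ell}\pi_{i(\gamma)}^\alpha(r_1\cdots r_\ell)^{1-\alpha}\Big(\frac{g_{v_\ell}}{g_u}\Big)^{1-\kappa}\\
&\le\frac{\Lambda^{\alpha\ell}}{D^\ell}\Big(\sum_{|\gamma|=\ell}\pi_{i(\gamma)}^\alpha(r_1\cdots r_\ell)^{2a}\Big)^\kappa\Big(\frac{(W_\ell g)_u}{g_u}\Big)^{1-\kappa}.
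\end{aligned}$$
Apply Lemma 5 at each child, then use $Dp^{(i)}\le\Lambda$, $a>1$ and (12). The first bracket is at most
$$D^{\ell-1}\sum_i\pi_i^\alpha(\Lambda Dp^{(i)})^a\le\Lambda^{2a-1}D^\ell\sum_i\pi_i^\alpha p^{(i)}\le\Lambda^{2a}D^\ell/\alpha .$$
The second bracket is bounded by (11). The powers of $D$ cancel. Since $\kappa<1/2$ and $\Lambda^\alpha=e^{c/8}$,
$$S_\ell(u)\le\Lambda\alpha^{-1/2}M_1\,e^{-c\ell/8}.$$
Summing over $\ell$ proves (8).

If $\theta\ge1/(2\Lambda)$, then (9) follows from (8). Otherwise use $p_j\le\theta\lambda$ in (10). The spectral radius is then at most
$$\sum_{\ell\ge0}(\theta\lambda)^\ell\|W_\ell\|\le1+M\sum_{\ell\ge1}(\theta\Lambda)^\ell\le1+2\Lambda M\theta .\qquad∎$$

## 6. Proof of Theorem A(b) and A(c)

Put $\mathcal E(f,g)=\sum_v\mu[\nabla_vf\,\nabla_vg]$. The Dirichlet form of Glauber dynamics is $\mathcal E/((1+\lambda)n)$.

### Field localization

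Sample $I\sim\mu$, and form $T\subseteq I$ by keeping each element independently with probability $1-\theta$. Given $T$, the set $I\setminus T$ follows the hard-core model on $V\setminus N[T]$ with fugacity $\theta\lambda$. Write $m^T$ and $\mathcal E_T$ for the marginals and the form of this model, and view $f$ as a function of $I\setminus T$. Then
$$\mathbb E\,\mathcal E_T(f,g)=\theta\,\mathcal E(f,g).\tag{14}$$

Let $\phi(x)=x^2$, or let $\phi(x)=x\log x$ and $f>0$. Put $\mathcal B(x,y)=\phi(x)-\phi(y)-\phi'(y)(x-y)$, and define
$$F(T)=\mathbb E[f(I)\mid T],\qquad\Psi(\theta)=\mu[\phi(f)]-\mathbb E\,\phi(F(T)).$$
Thus $\Psi(\theta)$ is the expected conditional variance or entropy of $f$. It is continuous on $[0,1]$, with $\Psi(0)=0$, and $\Psi(1)$ is $\mathrm{Var}_\mu f$ or $\mathrm{Ent}_\mu f$.

Let $Q(T)$ be the probability of $T$, and let
$$A(T)=Q(T)F(T)=\sum_{I\supseteq T}\mu(I)f(I)(1-\theta)^{|T|}\theta^{|I\setminus T|}.$$
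With $v$ ranging over $V\setminus N[T]$, differentiation gives
$$(1-\theta)\,\partial_\theta A(T)=\sum_vA(T+v)-|T|A(T).$$
The same equation holds for $Q$. Moreover $\theta Q(T+v)=(1-\theta)Q(T)m_v^T$. Differentiating $\sum_TQ\,\phi(A/Q)$ therefore yields, for $0<\theta<1$,
$$\begin{aligned}
\Psi'(\theta)&=\frac1{1-\theta}\sum_{T,v}Q(T+v)\,\mathcal B(F(T+v),F(T))\\
&=\frac1\theta\,\mathbb E\sum_vm^T_v\,\mathcal B(F(T+v),F(T)).
\end{aligned}\tag{15}$$
The first line also holds at $\theta=0$. Note that $F(T+v)$ is the mean of $f$ in the model given $T$, conditioned further on $X_v=1$.

### Proof of A(b)

Take $\phi(x)=x^2$. The first line of (15) gives $\Psi'(0)=\mathcal E(f,f)$. The inner sum in the second line is
$$Y=\sum_v\mathrm{Cov}(f,X_v\mid T)^2/m_v^T .$$
With $y_v=\mathrm{Cov}(f,X_v\mid T)/m_v^T$, we have $Y=\mathrm{Cov}(f,\sum_vy_vX_v\mid T)=\sum_vm_v^Ty_v^2$. Cauchy–Schwarz and (9) give $Y\le(1+CM\theta)\mathrm{Var}(f\mid T)$.

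Hence $\Psi'\le(1/\theta+CM)\Psi$, that is, $(\Psi/\theta)'\le CM\,\Psi/\theta$. Integrating from $0$ to $1$,
$$\mathrm{Var}_\mu f\le e^{CM}\mathcal E(f,f).$$
So $t_{\rm rel}\le(1+\lambda)e^{CM}n$. The mixing bound follows from $\log(1/\mu_{\min})\le Cn\log n$. ∎

### Proof of A(c)

Here $C'$ may depend on $\varepsilon$ and on upper bounds for $M$ and $\Delta/d$. Note that $1/2<\lambda\Delta\le\Lambda\Delta/d$. We use the following result of Dai Pra and Posta [DP]:

> There is an absolute constant $C_0$ such that every hard-core model whose fugacity times maximum degree is at most $1/2$ satisfies $\mathrm{Ent}f\le C_0\,\mathcal E(f,\log f)$ for all $f>0$.

The first half of the next proof is a restricted entropic independence argument, in the spirit of [AJKPV].

**Lemma 8.** Let $\mu'$ be the hard-core model with fugacity $\lambda'\le\lambda$ on an induced subgraph of $G$, with marginals $m_v$ and form $\mathcal E'$. Let $f>0$ satisfy $\mu'[f]=1$. Put $q_v=\mu'[fX_v]$ and $k_v=q_v\log(q_v/m_v)-q_v+m_v$. Then
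$$\sum_vk_v\le C'\big(\mathrm{Ent}_{\mu'}f+\mathcal E'(f,\log f)\big).$$

*Proof.* Let $R=e^{2\lambda\Delta}$. Then $\lambda'\ge m_v\ge\lambda'(1+\lambda')^{-\Delta-1}\ge\lambda'/R$. Call $v$ *light* if $q_v\le3\lambda'$, and *heavy* otherwise.

*Light vertices.* Let $\eta=CM\ge1$ be the constant in (8). If $\|x\|_\infty\le\varepsilon/2$, then by (3) the tilted fugacities $\lambda'e^{x_v}$ are at most $\min(\lambda_*,2\lambda')$. The tilted covariance matrix therefore has norm at most $2\eta\lambda'$. By Taylor's theorem, $\log\mu'[e^{\langle x,X-m\rangle}]\le\eta\lambda'\|x\|^2$. The variational formula for entropy gives
$$\mathrm{Ent}_{\mu'}f\ge\langle x,q-m\rangle-\eta\lambda'\|x\|^2 .$$
Let $\zeta=\varepsilon/(6\eta)$. Take $x_v=\zeta(q_v-m_v)/\lambda'$ for light $v$ and $x_v=0$ otherwise, so that $\|x\|_\infty\le\varepsilon/2$. Using $k_v\le(q_v-m_v)^2/m_v$, we obtain
$$\mathrm{Ent}_{\mu'}f\ge\frac\zeta2\sum_{v\text{ light}}\frac{(q_v-m_v)^2}{\lambda'}\ge\frac\zeta{2R}\sum_{v\text{ light}}k_v .$$

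*Heavy vertices.* The function $(s,t)\mapsto(s-t)\log(s/t)$ is convex, homogeneous of degree one, and decreasing in $t$ for $t<s$. We have
$$\sum_{I\ni v}\mu'(I)f(I)=q_v,\qquad\sum_{I\ni v}\mu'(I)f(I\setminus\{v\})\le\lambda'.$$
Hence, for heavy $v$,
$$\mu'[\nabla_vf\,\nabla_v\log f]\ge(q_v-\lambda')\log\frac{q_v}{\lambda'}\ge\frac23\,q_v\log\frac{q_v}{\lambda'} .$$
Since $\log(q_v/\lambda')\ge1$, we also have $k_v\le(1+\log R)\,q_v\log(q_v/\lambda')$. Summing over $v$ completes the proof. ∎

Now take $\phi(x)=x\log x$. Apply Lemma 8 to $f/F(T)$ in the model given $T$, multiply by $F(T)$, and average over $T$. By (14) and (15),
$$\Psi'(\theta)\le C'\Psi(\theta)/\theta+C'\mathcal E(f,\log f).$$
At $\theta_0=1/(2\lambda\Delta)$, the result of [DP] and (14) give $\Psi(\theta_0)\le C_0\mathcal E(f,\log f)$. Since $1/\theta_0\le C'$, Grönwall's inequality on $[\theta_0,1]$ yields
$$\mathrm{Ent}_\mu f\le C'\mathcal E(f,\log f).\tag{16}$$

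It remains to pass to discrete time. Let $P$ be the Glauber kernel and $H_t=e^{t(P-\mathrm{Id})}$. By (16), relative entropy decays under $H_t$ at rate at least $1/(C'n)$. By Pinsker's inequality, there is an integer $1\le t\le C'n\log n$ such that
$$\|H_t(I,\cdot)-\mu\|_{\rm TV}\le\frac1{30\sqrt t}\qquad\text{for every }I.$$
Since $e^{-t}t^t/t!\ge1/(3\sqrt t)$, we have $P^t\le3\sqrt t\,H_t$ entrywise. So $P^t(I,\cdot)$ is the sum of two nonnegative measures, one bounded by $3\sqrt t\,\mu$ and the other of mass at most $1/10$. Applying the spectral gap to the first,
$$\|P^{t+s}(I,\cdot)-\mu\|_{\rm TV}\le\tfrac1{10}+\tfrac32\sqrt t\,e^{-s/t_{\rm rel}} .$$
By part (b), this is at most $1/4$ for some $s\le C'n\log n$. ∎

## 7. Proof of Theorem B

Let $X_v=\mathbf 1_{\sigma_v=+}$ and $b=1/(1+e^{2\Gamma})$. Conditioning $\mu$ on a face gives an Ising model $\mu'$ on an induced subgraph $G[U]$, whose parameters are still bounded by $\tau$ and $\Gamma$. Under any conditioning, each unfixed spin takes each value with probability at least $b$. In particular (H1) holds.

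Let $f:\{\pm1\}^U\to[0,1]$, and let $\nabla_vf$ be the difference between its values with $\sigma_v=+$ and with $\sigma_v=-$. Define
$$\delta(\mu',v,f)=\mu'[f\mid\sigma_v=+]-\mu'[f\mid\sigma_v=-].$$
Let $f^-$ be $f$ with $\sigma_v$ fixed to $-$, and let $w_1,\dots,w_k$ be the neighbours of $v$ in $U$. Let $\mu^{(i)}$ be the Ising model on $U-v$ in which the edge $vw_j$ is replaced by an extra field at $w_j$, equal to $J_{vw_j}$ for $j\le i$ and $-J_{vw_j}$ for $j>i$. Thus $\mu^{(0)}$ and $\mu^{(k)}$ are the conditional laws given $\sigma_v=-$ and $\sigma_v=+$.

The measures $\mu^{(i)}$ and $\mu^{(i-1)}$ agree conditionally on $\sigma_{w_i}$. Their marginals at $w_i$ differ by
$$c_i=\tfrac12\big(\tanh(y+J_{vw_i})-\tanh(y-J_{vw_i})\big)$$
for some real $y$, so $|c_i|\le\tau$. Telescoping gives
$$\delta(\mu',v,f)=\mu'[\nabla_vf\mid\sigma_v=+]+\sum_ic_i\,\delta(\mu^{(i)},w_i,f^-).$$
Iterate this $L$ times. With $\gamma=(v_0,\dots,v_\ell)$ ranging over self-avoiding walks from $v$ in $G[U]$,
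$$|\delta(\mu',v,f)|\le\sum_{\ell<L}\tau^\ell\sum_{|\gamma|=\ell}\xi_\gamma|\nabla_{v_\ell}f|+\tau^L\sum_wW_L(v,w).\tag{17}$$
Here $\xi_\gamma$ is a probability measure on $\{\pm1\}^U$. It fixes $v_0,\dots,v_{\ell-1}$ to $-$ and $v_\ell$ to $+$. Off $\gamma$ it is the Ising model in which each edge $uw$ from $\gamma$ to its complement is replaced by a field $\pm J_{uw}$.

These fields differ from those of $\mu'$, conditioned on the same spins on $\gamma$, by at most $2\Gamma(\ell+1)$ in $\ell_1$ norm. The conditioning event has probability at least $b^{\ell+1}$. Therefore, pointwise,
$$\xi_\gamma\le e^{4\Gamma(\ell+1)}b^{-(\ell+1)}\mu'\le(2e^{6\Gamma})^{\ell+1}\mu'.\tag{18}$$

**Part (a).** Put $\omega(\sigma,\sigma')=\mu(\sigma)+\mu(\sigma')$. On a face $F$, with $f=\mathbf 1_S$, we have $\sum_{w\in U}\mu'|\nabla_wf|=\partial(F)/\mu(F)$. By (17), (18) and $\tau^\ell W_\ell(v,w)\le M(1-\varepsilon)^\ell$,
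$$|\mathrm{Cov}_{\mu'}(f,X_v)|\le|\delta(\mu',v,f)|\le2M(2e^{6\Gamma})^L\frac{\partial(F)}{\mu(F)}+nMe^{-\varepsilon L}.$$
Take $L=\lceil\varepsilon^{-1}\log(8n^2M/b)\rceil$. Then (H2) holds with $K\le(Mn)^{C(1+\Gamma)^2}$.

The stationary flow along a pair $\{\sigma,\sigma'\}$ is at least $b\,\omega(\sigma,\sigma')/(2n)$. So Lemma 4 gives $\Phi\ge b^2/(16Kn^3)$. Since $\mu_{\min}\ge b^n$, part (a) follows.

**Part (b).** Apply (17) with $f=X_w$ and $L=n$. It shows that the influence matrix $(\delta(\mu,v,X_w))_{v,w}$ is bounded entrywise in absolute value by $\sum_\ell\tau^\ell W_\ell$. Its norm is thus at most $M/\varepsilon$. This holds for all external fields and all couplings $(1-t)J$ with $t\in[0,1]$.

We use the following theorem of Chen and Eldan [CE], in the form of [CCYZ, Theorem 3.21].

> Let $J'\succeq0$ and $\mu_{J',h}(\sigma)\propto\exp(\frac12\sigma^{\mathsf T}J'\sigma+h^{\mathsf T}\sigma)$. Suppose the influence matrix of $\mu_{(1-t)J',h}$ has largest eigenvalue at most $\eta$ for all $h$ and all $t\in[0,1]$. Then $\mu_{J',h}$ satisfies approximate tensorization of entropy with constant $\exp(\eta\|J'\|)$.

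Take $J'=J+\|J\|\,\mathrm{Id}$, which defines the same measure. By convexity of $\operatorname{artanh}$ on $[0,1)$,
$$\|J'\|\le2\|W_1\|\operatorname{artanh}\tau\le2Md\operatorname{artanh}\frac{1-\varepsilon}d\le2M\operatorname{artanh}(1-\varepsilon).$$
So approximate tensorization holds with constant $e^{CM^2}$. Each Glauber step then contracts relative entropy by a factor $1-e^{-CM^2}/n$. Pinsker's inequality and $\mu_{\min}\ge b^n$ finish the proof. ∎
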